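\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=0.5mm,topsep=2mm,parsep=0mm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fail}{{\bf fail}}
\newcommand{\Pull}{\mathsf{Pull}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{procedure}[theorem]{Procedure}

\title{Rewriting in Artin groups without\\ $A_3$, $B_3$ or $H_3$ subdiagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blasco-Garc\'ia, Cumplido, Holt, Morris-Wright and Rees state that, in an Artin
group whose diagram has no $A_3$ or $B_3$ subdiagram, length preserving rules
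and free reduction take any word to a geodesic in quadratic time, and that
geodesics for the same element are related by 2-generator rules. We show that
this statement is false whenever there is an $H_3$ subdiagram. For all the
remaining diagrams we give a short proof, which replaces the analysis of
critical words and reducing sequences by the uniqueness of maximal 2-generator
suffixes.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The purpose of this article is to give a short proof of the following theorem.

\begin{theorem}
\label{thm:main}
Let $G$ be an Artin group with finite standard generating set $S$, whose
Coxeter diagram has no $A_3$, $B_3$ or $H_3$ subdiagram; that is, there are no
$a,b,c\in S$ with $m_{ab}=3$, $m_{ac}=2$ and $m_{bc}\in\{3,4,5\}$. Then there
is a system of length preserving rewrite rules such that
\begin{enumerate}
\item any word over $S$ can be reduced to a geodesic in quadratic time, using
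these rules and free reduction;
\item any two geodesic words for the same element of $G$ are related by a
sequence of rules of the system, each involving only two generators.
\end{enumerate}
Conversely, if the diagram has an $A_3$, $B_3$ or $H_3$ subdiagram, then no
system of length preserving rules valid in $G$ satisfies {\rm(ii)}.
\end{theorem}

Here $m_{st}$ is the length of each side of the defining relation between $s$
and $t$. The rest of our notation is collected in Section~\ref{sec:notation}.

Assertions (i) and (ii) are due to Holt and Rees for large and sufficiently
large groups \cite{HR12,HR13}, and to Blasco-Garc\'ia, Cumplido and
Morris-Wright for 3-free groups \cite{BCMW}. In \cite[Theorem 1.1]{BCHMR} these
five authors state them for all diagrams without $A_3$ or $B_3$ subdiagrams;
see also \cite{HR23} for rank~3. \emph{We do not prove the statement in that
generality, because it is false}: its hypothesis admits $H_3$, where (ii) fails
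(Example~\ref{eg:H3}). Theorem~\ref{thm:main} proves the conclusion of
\cite[Theorem 1.1]{BCHMR} for exactly those Artin groups for which it is true.
They are the \emph{locally reducible} groups of Charney \cite{Charney}. We do
not decide whether, in the presence of $H_3$, assertion (i) alone could be
achieved with rules of some other kind.

The method of \cite{BCHMR} is to describe, by means of three kinds of critical
word, the sequences of moves that lead to a cancellation, and then to examine
all the ways in which a relation can overlap an optimal such sequence. We need
no such description. Instead we show that a word that cannot be shortened has,
up to 2-generator moves, a unique maximal suffix on each pair of generators,
which we call its \emph{tail}. Each 2-generator Artin group then acts by
multiplication on tails, so $G$ acts, and (ii) follows. Uniqueness is proved by
induction on length, and rests on one short lemma about three generators,
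Lemma~\ref{lem:three}, in which signs and exponents play no part. The only
result quoted in the proof of (i) and (ii) is the description of geodesics in
2-generator groups by Mairesse and Math\'eus \cite{MM}.

The article is arranged as follows. Section~\ref{sec:tails} defines the rules
and proves that tails are unique. Section~\ref{sec:pull}, which is needed only
for the time bound, gives a linear time procedure that brings a letter with a
given name to the end of a word. Section~\ref{sec:proofs} deduces
Theorem~\ref{thm:main}; its converse part is Proposition~\ref{prop:converse}.

The following example shows why $H_3$ has to be excluded.

\begin{example}
\label{eg:H3}
In $\langle a,b,c\mid aba=bab,\ ac=ca,\ bcbcb=cbcbc\rangle$, let
\[ P=bcbacbcb,\qquad \xi=a^2bcb^{-1}a^{-2},\qquad w=P\xi P^{-1}. \]
The Garside element is central, has length 15, and can be written as $QP$ with
$Q$ a positive word of length 7. So $w$, of length 23, represents the same
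element as $Q^{-1}\xi Q$, of length 21. But the only length preserving
2-generator rules that apply to $w$ interchange the letters of $ac$ or of
$c^{-1}a^{-1}$. They produce four words in all, each of them freely reduced.
Every rule of \cite{BCHMR} is a composite of length preserving 2-generator
rules, so that system does not reduce $w$. The details, and the deduction that
(ii) fails, are in Proposition~\ref{prop:converse}.
\end{example}

Several of our ideas come from earlier work. Letting $G$ act on classes of
irreducible words is van der Waerden's method, and is also the strategy of
\cite{BCMW,BCHMR}. A longest 2-generator suffix is used in the last proposition
of \cite{BCHMR}, and maximal 2-generator divisors are studied for large type in
\cite{CHR}, as a consequence of the rewriting theory. Our induction is modelled
on the cancellation lemmas for positive words of Garside \cite{Garside} and of
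Brieskorn and Saito \cite{BS}. The procedure of Section~\ref{sec:pull} is a
recursive relative of the rightward reducing sequences of
\cite{HR12,BCMW,BCHMR}, and its `sweep' extends the rewriting inside the pseudo
3-generator moves of \cite{BCHMR}.

\section{Notation}
\label{sec:notation}

Let $A=S\cup S^{-1}$. Its elements are \emph{letters}, and the \emph{name} of
$s^{\pm1}$ is $s$. For $J\subseteq S$, a \emph{$J$-word} is a word all of whose
letters have names in $J$. A \emph{syllable} of a word is a maximal subword that
is a power of one letter. We write $|w|$ for the length of $w$, and $(t,s)_k$
for the alternating word $\cdots tsts$ of length $k$ with last letter $s$. So
$G$ has a relation $(t,s)_{m_{st}}=(s,t)_{m_{st}}$ for each pair $s\ne t$ with
$m_{st}<\infty$. We put
\[ J^\perp=\{s\in S\setminus J : m_{st}=2 \text{ for all } t\in J\},
\qquad s^\perp=\{s\}^\perp, \]
and denote by $G_J$ the Artin group on $J$, regarded as an abstract group.

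All relators have even length. Hence, in any Artin group, if $v$ is geodesic
and $x$ is a letter, then $vx$ fails to be geodesic precisely when some geodesic
for $v$ ends in $x^{-1}$.

We call a triple $(a,b,c)$ of generators \emph{exceptional} if $m_{ab}=3$,
$m_{ac}=2$ and $m_{bc}\ge3$. Except in Proposition~\ref{prop:converse} we assume
the hypothesis of Theorem~\ref{thm:main}, which says that
\[ m_{bc}\ge 6 \quad\text{for every exceptional triple } (a,b,c). \]
Running times refer to a random access machine, with $G$ fixed.

\section{Moves and tails}
\label{sec:tails}

\subsection{Words on two generators}
\label{sec:2gen}

Let $J=\{s,t\}$ and $m=m_{st}$. If $m=\infty$ then $G_J$ is free. Otherwise, for
a $J$-word $u$, let $p(u)$ and $n(u)$ be the greatest lengths, not exceeding
$m$, of a positive and of a negative alternating subword of $u$. We use the
following criterion \cite[Proposition 4.3]{MM}; see also \cite[Section 2]{HR12}.
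\begin{quote}
\emph{A freely reduced $J$-word $u$ is geodesic in $G_J$ if and only if
$p(u)+n(u)\le m$. If $p(u)+n(u)<m$, then it is the only geodesic for its
element.}
\end{quote}
Note that $u$ has at least $p(u)+n(u)$ syllables. We call $y$ a \emph{final
letter} of a geodesic $u$ if some geodesic for the same element ends in $y$;
equivalently, if $uy^{-1}$ is not geodesic.

\begin{lemma}
\label{lem:2gen}
Let $u$ be a geodesic word in $G_J$.
\begin{enumerate}
\item If $u$ has two distinct final letters, then their names are distinct,
$m<\infty$, and $u$ has at least $m$ syllables.
\item If $u=u_1xxu_2$ with $x\in A$, then $u_1xu_2$ is geodesic and has the same
final letters as $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $x$ be the last letter of $u$, and $y\ne x$ a final letter. Then
$uy^{-1}$ is freely reduced and not geodesic. So $m<\infty$, and appending
$y^{-1}$ raises $p+n$ from $m$ to $m+1$. Hence $u$ has at least $m$ syllables,
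and $y^{-1}\ne x$. This applies to every geodesic for the element, so no two
final letters have the same name.

(ii) Replacing $xx$ by $x$ in $u$ or in $uy^{-1}$ affects neither $p$, nor $n$,
nor whether the word is freely reduced. (Compare \cite[Lemma 2.8]{HR12}.)
\end{proof}

By removing final letters with name $s$ for as long as possible, we find a
geodesic $u_0s^k$ for $u$ in which $u_0$ has no final letter with name $s$. By
Lemma~\ref{lem:2gen}\,(i), $u_0s^i$ is geodesic for every $i\in\Z$, so $u_0$
represents the unique shortest element of $u\langle s\rangle$. We write
$u/s=u_0$ and $u_s=s^k$.

\begin{lemma}
\label{lem:2gentime}
Given a geodesic $u$ in $G_J$, we can compute $u/s$ and $u_s$ in linear time.
\end{lemma}
\begin{proof}
For $N=|u|$, the geodesic length of $us^N$ minus that of $us^{-N}$ is $2k$, and
$u/s$ is a geodesic for $us^{-k}$. So it suffices to find geodesics in $G_J$ in
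linear time. This is clear if $m=\infty$. Otherwise we use the Garside normal
form, as in \cite{MM}.

Conjugation by $\Delta=(t,s)_m$ permutes $J$, and each negative letter equals a
positive word of length $m-1$ times $\Delta^{-1}$. Read the word from the left,
making this substitution, pushing positive letters onto a stack, and removing an
alternating word of length $m$ whenever one appears on top. Carrying the
resulting powers of $\Delta$ to the right requires only a counter. We obtain
$\sigma_1\cdots\sigma_l\Delta^d$, where the $\sigma_i$ are the maximal
alternating subwords of a positive word, and $|\sigma_i|<m$.

If $d\ge0$ this gives a positive word, which is geodesic. If $d<0$, move one
factor $\Delta^{-1}$ to each of the $\min(l,-d)$ longest $\sigma_i$, turning it
into a negative alternating word of length $m-|\sigma_i|$. If $-d\ge l$, the
result is negative, and so geodesic. Otherwise each junction between consecutive
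factors has become $ss$, $st^{-1}$, $t^{-1}s$ or $t^{-1}t^{-1}$, up to
interchanging $s$ and $t$. So the result is freely reduced with $p+n\le m$.
\end{proof}

\subsection{Words on more than two generators}
\label{sec:moregens}

\begin{definition}[The rewrite system]
\label{def:moves}
A \emph{2-generator move} replaces a subword that is a geodesic word in some
$G_J$ with $|J|=2$ by another geodesic for the same element of $G_J$. A
\emph{shuffle} replaces a subword $xq$ by $qx$, where $x$ is a letter with name
$s$ and $q$ is an $s^\perp$-word. These are our rules. We write $w\sim w'$ if
$w$ and $w'$ are related by a sequence of 2-generator moves.
\end{definition}

A shuffle is a composite of 2-generator moves. For comparison with \cite{BCHMR}
we remark that, by \cite[Theorem 2.4]{HR12}, each 2-generator move is in turn a
composite of the commutations and 2-generator $\tau$-moves used there.

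We work in the monoid $M=A^*/{\sim}$, in which there is no free reduction and
length is additive, and we let a word stand for its class. If $|J|\le2$, then a
$J$-word is equivalent only to $J$-words, and the classes of geodesic $J$-words
correspond bijectively to the elements of $G_J$. We call $x$ a \emph{final
letter} of $g\in M$ if $g=fx$ for some $f\in M$, and write $D(g)$ for the set of
names of final letters of $g$.

\begin{definition}[The set $W$]
\label{def:W}
Let $W$ be the set of words having no prefix $vx$, with $x\in A$, such that
$x^{-1}$ is a final letter of $v$.
\end{definition}

The set $W$ is closed under taking prefixes, and contains all geodesics of $G$.
If $|J|\le 2$, then any $J$-word occurring as a subword of a word of $W$ is
geodesic in $G_J$, as we see by considering its shortest non-geodesic prefix.

\begin{definition}[Tails and patterns]
\label{def:tails}
Let $|J|\le2$. A \emph{$J$-factorisation} of $g\in M$ is a pair $h,z\in M$ with
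$g=hz$, where $z$ is the class of a $J$-word and $D(h)\cap J=\emptyset$. One
always exists. We call $g$ \emph{good} if all its words lie in $W$ and each left
factor of $g$, including $g$, has a unique $J$-factorisation for every such $J$.

For good $g$ we write this factorisation as $g=g^Jg_J$, and call $g_J$ the
\emph{$J$-tail} of $g$. When $J=\{s\}$ we write it as $g=(g/s)\,g_s$, and
$g/s/t$ means $(g/s)/t$.

For a positive word $s_k\cdots s_1$, we say that $g$ \emph{has the pattern}
$s_k\cdots s_1$, and write $g\vdash s_k\cdots s_1$, if
\[ s_1\in D(g),\quad s_2\in D(g/s_1),\quad\ldots,\quad
   s_k\in D(g/s_1/\cdots/s_{k-1}). \]
We write $g\vdash\pi,\pi'$ if $g$ has both of the patterns $\pi$ and $\pi'$.
\end{definition}

Left factors of good elements are good. If $g=fu$ is good and $u$ is a $J$-word,
then uniqueness gives
\begin{equation}
\label{eq:tail}
g^J=f^J,\qquad g_J=f_Ju .
\end{equation}
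In particular, the final letters of $g$ with names in $J$ are those of $g_J$,
and for $s\in J$ we have $g_s=(g_J)_s$ and $g/s=g^J(g_J/s)$.

\begin{lemma}
\label{lem:basic}
Let $g$ be good, and let $s,t$ be distinct generators.
\begin{enumerate}
\item If $s,t\in D(g)$, then $m_{st}<\infty$ and $g\vdash(t,s)_{m_{st}}$. In
particular $t\in D(g/s)$.
\item If $g=fq$, where $q$ is an $s^\perp$-word, then $g_s=f_s$ and
$g/s=(f/s)q$. If $m_{st}=2$, then $g/s/t=g/t/s=g^{\{s,t\}}$.
\item If $g=fq$ and $s\in D(g)$, where the word $q$ has no letter with name $s$,
then $s\in D(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $J=\{s,t\}$. For (i), form $g/s,\ g/s/t,\ldots$ until nothing more can be
removed, at which point we have reached $g^J$. The powers removed are the
syllables of a word for $g_J$, so Lemma~\ref{lem:2gen}\,(i) applies.

In (ii) and (iii) we may assume that $q$ is a single letter, with name $t$. Then
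(ii) follows from \eqref{eq:tail}, because $G_J\cong\Z^2$. In (iii), $f_Jq$ has
a final letter with name $s$, so $f_J$ is non-empty. A word for $f_J$ ends
either in a letter with name $s$, or in $q$, and in the second case we apply
Lemma~\ref{lem:2gen}\,(ii).
\end{proof}

We shall use parts (i) and (ii) without further comment. The next lemma is where
the hypothesis on $G$ enters.

\begin{lemma}
\label{lem:three}
Let $g$ be good, and let $a,b,c$ be distinct generators with
$m_{ab},m_{bc}\ge3$.
\begin{enumerate}
\item If $g\vdash a,cb$, then $(a,b,c)$ is exceptional and $g\nvdash bcb$.
\item We cannot have $g\vdash ba,bc$.
\item If $m_{ac}=2$ and $m_{ab},m_{bc}<\infty$, then we cannot have
$g\vdash(a,b)_{m_{ab}-1},(c,b)_{m_{bc}-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the three statements together, for all triples, by induction on the
length of $g$.

(i) Since $a,b\in D(g)$, we have $g/b\vdash c,(b,a)_{m_{ab}-1}$. In particular
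$g/b\vdash ba$. So $g/b\nvdash bc$ by (ii), that is, $g\nvdash bcb$. If
$m_{ac}\ge3$, then (i) for $g/b$ makes $(c,a,b)$ exceptional, contrary to
$m_{bc}\ge3$. So $m_{ac}=2$. Suppose that $m_{ab}\ge4$. As
$g/b/a\vdash c,(a,b)_{m_{ab}-2}$, part (i) shows that $(c,b,a)$ is exceptional
and $g/b/a\nvdash bab$. But then $m_{ab}\ge6$, and so $g/b/a\vdash bab$. Hence
$m_{ab}=3$.

(ii) Suppose that $g\vdash ba,bc$. If $m_{ac}\ge3$, then (i), just proved for
$g$, makes $(c,a,b)$ exceptional, which it is not. So $m_{ac}=2$. Now
$b,c\in D(g/a)$, so $g/a/c\vdash(c,b)_{m_{bc}-1}$, and symmetrically
$g/c/a\vdash(a,b)_{m_{ab}-1}$. This contradicts (iii) for $g/a/c=g/c/a$.

(iii) Suppose that $g$ has both patterns. If $m_{ab},m_{bc}\ge4$, then
$g/b\vdash ba,bc$, contrary to (ii). Otherwise we may assume by symmetry that
$m_{ab}=3$, and so $m_{bc}\ge6$. Then $g/b\vdash a,bcbc$, and hence
$g/b/c\vdash a,bcb$, contrary to (i).
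\end{proof}

\begin{corollary}
\label{cor:three}
Let $g$ be good, and let $a,b,c$ be distinct generators.
\begin{enumerate}
\item If $m_{bc}\ge3$, $a\in D(g)$, and $g\vdash cbcb$ or $g\vdash bcbc$, then
$a\in\{b,c\}^\perp$.
\item If $m_{ab},m_{bc}<\infty$ and
$g\vdash(b,a)_{m_{ab}-1},(b,c)_{m_{bc}-1}$, then at least two of
$m_{ab},m_{bc},m_{ac}$ are equal to $2$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Say $g\vdash cbcb$. Then $g\vdash a,bcb$ and $g/b\vdash a,cbc$, so
Lemma~\ref{lem:three}\,(i) gives $m_{ab}=2$ and $m_{ac}=2$.

(ii) By Lemma~\ref{lem:three}\,(ii) and symmetry we may assume that $m_{ab}=2$.
If $m_{ac},m_{bc}\ge3$, then $g\vdash a,bc$, so $(a,c,b)$ is exceptional and
$g\nvdash cbc$. But then $m_{bc}\ge6$, and so $g\vdash cbc$.
\end{proof}

\begin{proposition}
\label{prop:good}
The class of every word in $W$ is good.
\end{proposition}
\begin{proof}
Let $g$ be the class of $w\in W$, and assume the result for shorter words.

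\smallskip\noindent
{\bf Step 1:} all words of $g$ lie in $W$.

Let $w=\mu u\nu$, and let $u\to u'$ be a move on the pair $J$. Whether a letter
violates Definition~\ref{def:W} depends only on the class of the prefix before
it, so it suffices to show that $\mu u'\in W$. For the same reason, and because
$\mu$ is good, $\mu^J\mu_Ju\in W$. Hence $\mu_Ju$ is geodesic in $G_J$, and so
is $\mu_Ju'$. If $vx$ is a prefix of $u'$ and $\mu v\in W$, then $\mu v$ is good
with $J$-tail $\mu_Jv$. So $x^{-1}$ is not one of its final letters, and
$\mu vx\in W$. Thus $\mu u'\in W$.

It follows that all proper left factors of $g$ are good.

\smallskip
An \emph{ending} of $g$ is a pair $(f,x)\in M\times A$ with $g=fx$. We say that
endings $(f,x)$ and $(f',x')$ are \emph{linked} if $x$ and $x'$ have distinct
names $s$ and $s'$, and there are $h\in M$ and $\{s,s'\}$-words $u,u'$ with
\begin{equation}
\label{eq:linked}
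f=hu,\qquad f'=hu',\qquad ux\sim u'x'.
\end{equation}
By \eqref{eq:tail} we can then take $h=f^{\{s,s'\}}$ and $u=f_{\{s,s'\}}$.

\smallskip\noindent
{\bf Step 2:} any two distinct endings of $g$ are linked.

Each word of $g$ determines an ending. By cancellation in $G_J$ and
Lemma~\ref{lem:2gen}\,(i), a move on a pair $J$ either preserves this ending or
replaces it by a linked one. So it suffices to show that, if $(f,y)$ is linked
to distinct endings $(f_1,x_1)$ and $(f_2,x_2)$, then these are linked to each
other. Let $a,b,c$ be the names of $x_1,y,x_2$, and put $J=\{a,b\}$ and
$K=\{b,c\}$. Then
\[ f_1=f^Ju_1,\quad u_1x_1=f_Jy,\qquad f_2=f^Ku_2,\quad u_2x_2=f_Ky \]
for a $J$-word $u_1$ and a $K$-word $u_2$. If $a=c$, then $x_1=x_2$ by
Lemma~\ref{lem:2gen}\,(i), and so $u_1\sim u_2$ and the two endings coincide.
Hence $a,b,c$ are distinct.

The powers removed in passing through $f/b,\ f/b/a,\ldots,f^J$, together with
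$f_by$, are the syllables of a word for $f_Jy$, which has two final letters. So
$m_{ab}<\infty$ and $f/b\vdash(b,a)_{m_{ab}-1}$, by Lemma~\ref{lem:2gen}\,(i).
Likewise $f/b\vdash(b,c)_{m_{bc}-1}$. By Corollary~\ref{cor:three}\,(ii) and
symmetry, we may assume that $m_{ab}=2$ and that one of $m_{bc},m_{ac}$ is $2$.
As $G_J\cong\Z^2$, we have $f=f'x_1$ and $f_1=f'y$ for some $f'$.

If $m_{bc}=2$, then similarly $f=f''x_2$ and $f_2=f''y$. With $L=\{a,c\}$,
equation \eqref{eq:tail} gives the required link:
\[ f_1=(f^Ly)f'_L,\qquad f_2=(f^Ly)f''_L,\qquad f'_Lx_1=f_L=f''_Lx_2. \]

If $m_{ac}=2$, put $h=(f')^K$. Since $a\in K^\perp$, the $K$-factorisation of
$f$ is $(hx_1)f'_K$. So $f_1=hf_Ky=(hu_2)x_2$ and $f_2=hx_1u_2=(hu_2)x_1$, and
$x_2x_1\sim x_1x_2$ provides the link.

\smallskip\noindent
{\bf Step 3:} $g$ has a unique $J$-factorisation whenever $|J|\le2$.

This is clear if $D(g)\cap J=\emptyset$. Otherwise every $J$-factorisation has
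the form $f^J\cdot f_Jx$ for an ending $(f,x)$ in which $x$ has name in $J$. Two
distinct such endings satisfy \eqref{eq:linked}, and by \eqref{eq:tail} they
both give the factorisation $h^J\cdot h_Jux$.
\end{proof}

From now on $\Omega\subseteq M$ denotes the set of classes of words in $W$.

\section{Bringing a letter to the end of a word}
\label{sec:pull}

Suppose that $w\in W$ ends in a letter with name $t$. Whether $s\in D(w)$ is
decided by the $\{s,t\}$-tail of $w$. We shall see that all but one syllable of
this tail can be found directly, so that a single recursive call suffices.

We call a letter of a word \emph{visible} if it can be shuffled to the end; that
is, if it has name $s$ and is followed by an $s^\perp$-word. The first lemma
limits what can remain of a tail once its visible letters have been removed.

\begin{lemma}
\label{lem:hidden}
Let $m_{bc}\ge3$. Suppose that $\mu\in W$ has no visible letter with name $b$,
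and that its last letter has name $a\notin\{b,c\}\cup\{b,c\}^\perp$. If
$\mu\vdash cb$, then $(a,b,c)$ is exceptional and $\mu\nvdash bcb$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:three}\,(i) we need only exclude the case $m_{ab}=2$,
$m_{ac}\ge3$. In that case write the word $\mu$ as $\nu qxq'$, where $qxq'$ is
its longest suffix that is a $b^\perp$-word, and $x$ is the first letter of this
suffix whose name $d$ is not in $c^\perp$. So $m_{bd}=2$, $m_{cd}\ge3$, and $q$
is a $\{b,c\}^\perp$-word. Put $f=(\nu/b)q$. Then $b\in D(\nu)$ and
$\mu/b=fxq'$. By Lemma~\ref{lem:basic}\,(iii), $c$ lies in $D(\nu/b)$ and in
$D(fx)$, and so
\[ \nu\vdash cb,\qquad f/d\vdash(d,c)_{m_{cd}-1}. \]
Let $e$ be the name of the last letter of $\nu$. As no letter with name $b$ is
visible, $e\ne b$ and $m_{be}\ge3$.

If $e=c$, then $\nu/b$, and hence $f$, has the pattern $(b,c)_{m_{bc}-1}$.
Corollary~\ref{cor:three}\,(ii) for $d,b,c$ shows that $d\notin D(f)$. So
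$f/d=f$, and $f$ contradicts Lemma~\ref{lem:three}\,(iii) for $b,c,d$.

If $e\ne c$, then $(e,b,c)$ is exceptional, by Lemma~\ref{lem:three}\,(i). Put
$h=\nu/b/e$. Then $b,c\in D(h)$, so $h\vdash(b,c)_6$, and $f$ is $h$ followed by
a $c^\perp$-word. Since $f/d\vdash dc$, the generator $d$ lies in $D(f)$ or in
$D(f/c)$. By Lemma~\ref{lem:basic}\,(iii) it lies in $D(h)$ or in $D(h/c)$,
contrary to Corollary~\ref{cor:three}\,(i).
\end{proof}

In the exceptional case we uncover $\mu_b$ by three 2-generator moves. In the
next definition and two lemmas, $(a,b,c)$ is exceptional, $T=\{a,b,c\}$ and
$K=\{a,b\}$.

\begin{definition}[Sweep]
\label{def:sweep}
Let $\mu\in W$ end in a letter with name $a$. Read $\mu$ from the right,
shuffling letters with names in $T^\perp$ out of the way as they are met, and
collect as long as possible a $K$-word $v_1$, then an $\{a,c\}$-word $v_2$, and
then a $K$-word $v_3$. This transforms $\mu$ into $\mu_0v_3v_2v_1r'$, where $r'$
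is a $T^\perp$-word. Now apply the moves
\[ v_3\to(v_3/a)(v_3)_a,\qquad (v_3)_av_2\to c^la^{l'},\qquad
   v:=a^{l'}v_1\to(v/b)v_b. \]
The result of this \emph{sweep} is $\mu_0\theta v_br'$, where
$\theta=(v_3/a)c^l(v/b)$.
\end{definition}

By construction, the last letters of $\mu_0v_3v_2$, $\mu_0v_3$ and $\mu_0$ have
names outside $T^\perp$. If these names lie in $T$, then they are $c$, $b$ and
$c$, respectively.

\begin{lemma}
\label{lem:exceptional}
Let $g\in\Omega$.
\begin{enumerate}
\item If $g\vdash a,cb$, then $g_K=b^ia^jg_b$ with $i,j\ne0$, and
$g^K\vdash cbcbc$.
\item If $g=hy$, where $h\vdash cbcb$ or $h\vdash bcbc$, and $y$ is a $T$-word
involving $a$, then $D(g)\subseteq T\cup T^\perp$.
\item If $c\in D(g)$, then $g_K=b^ig_a$ for some $i$. If $i\ne0$, then both
$g/a$ and $g^K$ have the pattern $cbcbc$.
\item We cannot have $g\vdash cbc,cbcbca$.
\end{enumerate}
\end{lemma}
\begin{proof}
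(i) We have $g\vdash bab$ and $b,c\in D(g/b/a)$, so $g/b/a/b\vdash cbcbc$. By
Corollary~\ref{cor:three}\,(i), $a\notin D(g/b/a/b)$, and so $g/b/a/b=g^K$.

(ii) Let $e\in D(g)\setminus T$, and let $y'x$ be the prefix of $y$ ending at
its first letter with name $a$. By Lemma~\ref{lem:basic}\,(iii), $e$ lies in
$D(h)$ and in $D(hy'x)$. Corollary~\ref{cor:three}\,(i) shows that
$e\in\{b,c\}^\perp$, and then that $a$ lies in neither $D(h)$ nor $D(h/e)$. By
Lemma~\ref{lem:basic}\,(iii) again, $a$ lies in neither $D(hy')$ nor
$D((h/e)y')$. Thus $(hy'x)/a/e=(h/e)y'$, and $hy'x\nvdash aea$. Since
$a,e\in D(hy'x)$, this forces $m_{ae}=2$.

(iii) We have $c\in D(g/a)$, and $(c,b,a)$ is not exceptional. So
$g/a\nvdash ab$ by Lemma~\ref{lem:three}\,(i), and $g^K=g/a/b$. If $i\ne0$, then
$b,c\in D(g/a)$, which gives both patterns.

(iv) Let $g$ be a shortest counterexample, and put $g'=g/c$. Then
$g'\vdash a,cb$, and $g'/a=g/a/c\vdash cbcb$. So $f=g'/a/b$ satisfies
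$f\vdash a,cbc$. By Lemma~\ref{lem:three}\,(ii), $f\nvdash ba$. Hence
$f/a=(g')^K$, which has the pattern $cbcbc$ by (i), and $f$ is a shorter
counterexample.
\end{proof}

\begin{lemma}
\label{lem:sweep}
In Definition~\ref{def:sweep}, if $\mu\vdash cb$ then $v_b=\mu_b$.
\end{lemma}
\begin{proof}
Here (i)--(iv) refer to Lemma~\ref{lem:exceptional}. We may assume that
$\mu=\mu_0v_3v_2v_1$. Put $\mu_1=\mu_0v_3v_2$ and $\mu_2=\mu_0v_3$. By (i),
\[ (\mu_1)_Kv_1=\mu_K=b^ia^j\mu_b,\qquad \mu_1^K=\mu^K\vdash cbcbc. \]
If $(\mu_1)_K$ involves $a$, then by (ii) the last letter of $\mu_1$ has name
$c$, and (iii) applies. So in any case $(\mu_1)_K=b^{i'}(\mu_1)_a$ for some
$i'$. Thus $(\mu_1)_av_1$ equals $b^{i-i'}a^j\mu_b$ in $G_K$. The latter word has
at most three syllables, so it is geodesic, and hence
$((\mu_1)_av_1)_b=\mu_b$. Now $(\mu_1)_a=(\mu_2)_a(v_2)_a$, while
$v=(v_3)_a(v_2)_av_1$. So it suffices to show that $(\mu_2)_a=(v_3)_a$.

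This is clear unless $a\in D(\mu_2)$, which we now assume. Then
$a\in D(\mu_1)$, and so $c\in D(\mu_1)$, as above. We have
$\mu_1/a\vdash cbcbc$, by (i) if $i'=0$ and by (iii) otherwise. Hence
$\mu_2/a/c=\mu_1/a/c\vdash cbcb$, and by (ii) the last letter of $\mu_2$ has
name $b$. So $\mu_2/a\vdash ab$. By Lemma~\ref{lem:three}\,(i),
$c\notin D(\mu_2/a)$, and therefore $\mu_2/a\vdash cbcb$.

Put $f=\mu_2/a/b$. Then $f\vdash a,cbc$, so $f\nvdash ba$ by
Lemma~\ref{lem:three}\,(ii). It follows that
\[ \mu_0^K=\mu_2^K=f/a,\qquad
   (\mu_0)_Kv_3=a^{k}b^{k'}(\mu_2)_a\quad\text{with } k,k'\ne0. \]
If $(\mu_0)_K$ is a (possibly trivial) power of $a$, then $v_3$ equals in $G_K$
a word of at most three syllables ending in $(\mu_2)_a$, and we are done.

Suppose not. Since $f/c\vdash a,cb$, we have $(f/c)^K\vdash cbcbc$ by (i), and
$f/a/c=f/c/a\vdash ab$. So $f/a/c$, and hence also $\mu_0$, is $(f/c)^K$
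followed by a $T$-word involving $a$. By (ii) the last letter of $\mu_0$ has
name $c$. Then (iii) gives $f/a=\mu_0^K\vdash cbcbc$, and $f$ contradicts (iv).
\end{proof}

\begin{procedure}
\label{proc:pull}
$\Pull(w,s)$.

\noindent{\bf Input:} $w\in W$ and $s\in S$.

\noindent{\bf Output:} a word equivalent to $w$ whose last letter has name $s$,
or \fail.

\begin{description}[itemsep=1mm,parsep=0mm]
\item[Step 1:] Write $w=\mu r_0$, where $r_0$ is the longest suffix that is an
$s^\perp$-word. If $\mu$ is empty, return \fail. If its last letter has name
$s$, shuffle that letter to the end and return the result. Otherwise let $t$ be
the name of that letter, put $J=\{s,t\}$, and let $u$ and $r$ be empty. From now
on the current word is $\mu urr_0$.
\item[Step 2:] For as long as possible, shuffle a visible letter of $\mu$ with
name in $J$ to the front of $u$, or shuffle the last letter of $\mu$, if its
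name is in $J^\perp$, to the front of $r$.
\item[Step 3:] If $u$ has at least four syllables, and $\mu$ ends in a letter
with name $a$ such that $(a,b,c)$ is exceptional for some labelling
$J=\{b,c\}$, then sweep $\mu$, and replace $\mu$, $u$, $r$ by $\mu_0\theta$,
$v_bu$, $r'r$.
\item[Step 4:] If $s\notin D(u)$, call $\Pull(\mu,s')$, where $s'\in J$ is not
the name of the first letter of $u$. If that call fails, return \fail. If it
succeeds, replace $\mu$ by its output, and transfer the last letter of $\mu$ to
the front of $u$.
\item[Step 5:] If $s\notin D(u)$, return \fail. Otherwise replace $u$ by
$(u/s)u_s$, shuffle its last letter past $rr_0$, and return the resulting word.
\end{description}
\end{procedure}

\begin{example}
Let $(a,b,c)$ be exceptional with $m_{bc}=6$, and let
$w=cbcbcabc\cdot bab\cdot c\cdot ba\cdot cbcb$. In $\Pull(w,c)$, Step 2 finds
$u=cbcb$. The sweep has $v_3=bab$, $v_2=c$ and $v_1=ba$, and it replaces their
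product by $ab\cdot c\cdot ba\cdot b$, so that $u$ becomes $bcbcb$. After two
nested calls, the output is $bcbcb\,a\,bcbcb\,a\,bcbcb\,c$.
\end{example}

\begin{proposition}
\label{prop:pull}
Procedure~\ref{proc:pull} returns \fail\ if and only if $s\notin D(w)$.
Otherwise it transforms $w$, by 2-generator moves and shuffles, into a word
whose last letter has name $s$. It runs in time linear in $|w|$.
\end{proposition}
\begin{proof}
{\bf Correctness.}
Any word returned is clearly as described. So we assume that $s\in D(w)$, and
show by induction on $|w|$ that the procedure does not fail. We may assume that
it passes Step 1. After Step 2, and again after Step 3, we have
$s,t\in D(\mu u)$, and so $s,t\in D(\mu_Ju)$.

We claim that, after Step 3, $\mu_J$ is a power of a generator. A sweep replaces
$\mu_J$ by a left factor of itself, so we may suppose that this is not so after
Step 2. Then $\mu\vdash cb$ for some labelling $J=\{b,c\}$. By
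Lemma~\ref{lem:hidden}, the name $a$ of the last letter of $\mu$ makes $(a,b,c)$
exceptional, and $\mu_J=c^j\mu_b$ for some $j$. The word $c^j\mu_bu$ has at
least $m_{bc}\ge6$ syllables, so $u$ has at least four. Hence the sweep is
performed, and by Lemma~\ref{lem:sweep} it leaves $\mu_J=c^j$. This proves the
claim.

If now $s\notin D(u)$, then $\mu_J=x^k$ for some letter $x$ and $k>0$. By
Lemma~\ref{lem:2gen}\,(ii), $s\in D(xu)$ and $x$ is not the first letter of $u$.
So $x$ has name $s'$. By induction the call in Step 4 returns a word ending in
$x$, and Step 5 succeeds.

\smallskip\noindent
{\bf Running time.}
All the nested calls work on one copy of $\mu$. We store it as a doubly linked
list, together with a stack for each non-commuting pair of generators, which
records in order the letters with names in that pair (compare the pilings of
\cite{CGW}). A letter is visible exactly when it is on top of all the stacks
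containing it. So in constant time we can look for a visible letter with a given
name in $J$, delete a visible letter, or append a letter.

By Lemma~\ref{lem:2gentime}, each call takes time
$O(1+|urr_0|+|\theta|)$, excluding its recursive call, where $\theta$ is empty
if there is no sweep. Apart from the one letter transferred in Step 4, the
letters of $urr_0$ are not passed to the recursive call, and $u$ is non-empty if
such a call is made. So the terms $1+|urr_0|$ have sum $O(|w|)$, and it remains
to bound the total length of the words $\theta$.

Number the sweeps $1,\ldots,N$ in order. Let $\theta^{(k)}$ and $v^{(k)}$ be the
words $\theta$ and $v$ of sweep $k$. For $k<N$, let $d_k$ be the decrease in
$|\mu|$ from the start of sweep $k$ to the start of sweep $k+1$. We claim that
\begin{equation}
\label{eq:cost}
|v^{(k)}|\le d_k,\qquad |\theta^{(k)}|\le d_k+|v^{(k+1)}| \qquad (k<N).
\end{equation}
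As $\sum d_k\le|w|$, this gives $\sum|\theta^{(k)}|\le4|w|$, as required.

Write $\theta^{(k)}=(v_3/a)c^l(v/b)$. The claim is clear if none of this word
remains in $\mu$ when sweep $k+1$ starts. Otherwise the last letter $x$ of $\mu$
at that moment belongs to $\theta^{(k)}$. Let $J$ and $u$ be those of the call
making sweep $k+1$. The letters of $u$ that came from the left of $\theta^{(k)}$
were shuffled past $x$, whose name is not in $J^\perp$. So they all have the
same name, and lie in the first syllable of $u$. Hence the last three syllables
of $u$ came from $\theta^{(k)}$. The label of the pair $J$ is at least 6, so
$J=\{b,c\}$. These three syllables therefore have names $b,c,b$, and the first
of them came from $v_3/a$.

A letter of $v_3/a$ with name $b$ is visible only when all later letters of
$\theta^{(k)}$ have gone. So $c^l(v/b)$ has been removed, as has $v_b$, which
gives the first inequality in \eqref{eq:cost}. What remains of $\theta^{(k)}$ is
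an $\{a,b\}$-word, and $x$ has name $a$. So sweep $k+1$ uses the same triple,
and includes this remainder in its word $v_1$. This gives the second inequality.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proofs}

Assertions (i) and (ii) of Theorem~\ref{thm:main} are contained in the following
more precise result. The converse is proved after it.

\begin{theorem}
\label{thm:details}
Suppose that the diagram of $G$ has no $A_3$, $B_3$ or $H_3$ subdiagram. Then
$W$ is the set of geodesic words of $G$, and any two words of $W$ that represent
the same element are related by 2-generator moves. Any word can be reduced to a
word of $W$ in quadratic time, by 2-generator moves, shuffles and free
reduction.
\end{theorem}
\begin{proof}
Let $|J|\le2$, and let $h\in\Omega$ satisfy $D(h)\cap J=\emptyset$. Then
$hz\in\Omega$ for every geodesic word $z$ in $G_J$. Indeed, if $z=z'x$ and
$hz'\in\Omega$, then $hz'$ has $J$-tail $z'$, so $x^{-1}$ is not one of its
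final letters. Together with Proposition~\ref{prop:good}, this shows that
$g\mapsto(g^J,g_J)$ is a bijection
\[ \Omega\longrightarrow\{h\in\Omega: D(h)\cap J=\emptyset\}\times G_J. \]
So $G_J$ acts on $\Omega$, by right multiplication on the second factor. A
generator $s\in J$ sends $g=(g/s)s^k$ to $(g/s)s^{k+1}$, and this permutation
does not depend on $J$. Each defining relation of $G$ holds in some $G_J$, so
these permutations define an action of $G$ on $\Omega$.

Under this action a word $w\in W$ sends the class of the empty word to the class
of $w$. Hence words of $W$ that represent the same element of $G$ are
equivalent, and in particular have the same length. Since $W$ contains all
geodesics, it contains nothing else.

Finally, given a word $x_1\cdots x_n$, we rewrite its prefixes in turn to words
$w_0,\ldots,w_n\in W$, with $w_0$ empty. Apply $\Pull$ to a copy of $w_{i-1}$
and the name of $x_i$. If it returns a word $w'x_i^{-1}$, cancel and put
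$w_i=w'$. Otherwise $x_i^{-1}$ is not a final letter of $w_{i-1}$, since there
is at most one final letter with each name, and we put $w_i=w_{i-1}x_i\in W$. By
Proposition~\ref{prop:pull} the total time is $O(n^2)$.
\end{proof}

For the converse we quote three standard facts.
\begin{enumerate}[label={\rm(\alph*)}]
\item For $J\subseteq S$, the natural map $G_J\to G$ is injective \cite{vdL}.
\item A positive word is reduced in the Coxeter group if no sequence of Artin
relations transforms it into a word with two equal adjacent letters \cite{Tits}.
\item In types $A_3$, $B_3$ and $H_3$, the longest element of the Coxeter group
has length $N=6$, $9$ and $15$, respectively, and every reduced word is a suffix
of a reduced word for it. Its reduced words all represent one element $\Delta$
of the Artin group, and conjugation by $\Delta$ permutes the generators
(trivially in types $B_3$ and $H_3$) \cite{BS}.
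\end{enumerate}

\begin{proposition}
\label{prop:converse}
Let $G$ be any Artin group having standard generators $a,b,c$ with $m_{ab}=3$,
$m_{ac}=2$ and $m_{bc}\in\{3,4,5\}$. Then there are two geodesic words for the
same element of $G$ that are not related by any sequence of length preserving
rules, each valid in $G$ and involving only two generators.
\end{proposition}
\begin{proof}
For $m_{bc}=3$, $4$ and $5$, respectively, let $w=P\cdot\xi\cdot P^{-1}$ be the
word
\begin{gather*}
b[ac]b\ \cdot\ ba^2b^2[ac^{-1}]b^{-2}c^{-2}b^{-1}\ \cdot\
  b^{-1}[c^{-1}a^{-1}]b^{-1},\\
abcba\ \cdot\ abcb^{-1}a^{-1}\ \cdot\ a^{-1}b^{-1}c^{-1}b^{-1}a^{-1},\\
bcb[ac]bcb\ \cdot\ a^2bcb^{-1}a^{-2}\ \cdot\
  b^{-1}c^{-1}b^{-1}[c^{-1}a^{-1}]b^{-1}c^{-1}b^{-1}.
\end{gather*}
The square brackets only mark the places where letters with names $a$ and $c$
are adjacent. Let $X$ be the set of words obtained from $w$ by reversing some of
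the marked pairs. All words in $X$ are freely reduced.

By inspection, in any word of $X$ every $\{a,b\}$-subword has $p+n\le2$, and
every $\{b,c\}$-subword has $p+n<m_{bc}$. For example, when $m_{bc}=5$, each
such subword lies in one of $ba^2b$, $bcbc$, $cbcb$, $bcb^{-1}$ or their
inverses. Any other subword on at most two generators is a power of a letter or
a marked pair. By (a) and the criterion in Section~\ref{sec:2gen}, a length
preserving 2-generator rule can therefore do nothing but reverse a marked pair.
So $X$ is closed under all such rules.

In particular $P$ is reduced in the Coxeter group, by (b). By (c), applied to
$\{a,b,c\}$, we have $\Delta=_GQP$ for a positive word $Q$ of length
$N-|P|<|P|$. So $w=_GQ^{-1}\xi'Q$, where $\xi'=_G\Delta\xi\Delta^{-1}$ is a word
of the same length as $\xi$. Hence $w$ is not geodesic.

Let $vx$, with $x\in A$, be the shortest prefix of $w$ that is not geodesic.
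Then $v$ is geodesic, and the same element has a geodesic $v'x^{-1}$. If these
two were related by length preserving 2-generator rules, then $X$ would contain
a word with prefix $v'x^{-1}x$, which is not freely reduced.
\end{proof}

\end{document}
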